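# Winning and coexistence in the lattice game with payoffs as birth and death rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Lanchier's theorems on the spatial game in which positive payoffs are birth rates and negative payoffs are death rates. In every dimension and range we enlarge the known winning region; in particular, a strictly dominant strategy with positive payoffs always wins. For nearest neighbours on $\mathbb Z$ we prove Lanchier's conjecture that the least altruistic strategy wins, and we find the exact exceptional set. In all other cases we show that the constant $c(M,d)<2$ in his coexistence theorem can be replaced by any finite constant.

## 1. Introduction

### The model

Sites $x\ne y$ of $\mathbb Z^d$ are neighbours if $\|x-y\|_\infty\le M$, so each site has $N=(2M+1)^d-1$ neighbours. Each site has a type, or strategy, $\eta(x)\in\{1,2\}$. Let $f(x)$ be the fraction of neighbours of $x$ that have type 2. Given a real matrix $(a_{ij})$, a type $i$ player at $x$ has payoff $\phi_i(f(x))$, where
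$$\phi_i(z)=a_{i1}(1-z)+a_{i2}z .$$
A player with payoff $p$ converts a neighbour of the other type with payoff $p'$ at rate $R(p,p')/N$, where
$$R(p,p')=\max(p,0)+\max(-p',0).$$
Note that $R(p,p')-R(p',p)=p-p'$. This is the process of Lanchier [1]. For nonnegative payoffs it is birth–death updating.

The initial law is a Bernoulli product measure with any density $\rho\in(0,1)$. Strategy 1 *wins* if $P(\eta_t(0)=1)\to1$. The strategies *coexist* if $\liminf_t P(\eta_t(x)\neq\eta_t(y))>0$ for all $x\ne y$. Put
$$a_1=a_{11}-a_{21},\qquad a_2=a_{22}-a_{12},\qquad b_i=\phi_i(1/2),$$
so that $a_1-a_2=2(b_1-b_2)$. Strategy $i$ is *selfish* if $a_i>0$ and *altruistic* if $a_i<0$.

### Previous results

Theorems 1–5 of [1] state the following.

- **(L1)** Strategy 1 wins if $a_{12}>a_{21}$ and $\min_{[1/N,1]}\phi_1>\max_{[0,1-1/N]}\phi_2$.
- **(L2)** With the other payoffs fixed, strategy 1 wins when $a_{11}$ is large. The threshold is not explicit.
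- **(L3)** With the other payoffs fixed and $a_{12}<0$, strategy 2 wins when $a_{11}$ is sufficiently negative.
- **(L4)** For $M=d=1$, strategy 1 wins if $b_1>\max(b_2,a_{21})$, and the system clusters for almost every matrix.
- **(L5)** For an explicit constant $c=c(M,d)<2$ and some $m=m(a_{12},a_{21})$, coexistence holds when $ca_{22}<a_{11}<-m$ and $ca_{11}<a_{22}<-m$.

On the basis of simulations, [1] suggests that a selfish strategy always beats an altruistic one. It also conjectures that for $M=d=1$ the strategy with the larger $a_i$ wins, outside a null set of matrices.

Neuhauser and Pacala [2] had proved coexistence for $(M,d)\ne(1,1)$ in the symmetric case $a_{11}=a_{22}=-1$, with $a_{12}=a_{21}\le0$ small. For $d\ge3$ and matrices close to the all-ones matrix (weak selection), the asymptotic phase diagram is known [3, 4]. Later work on strong selection [5, 6, 7] treats other update rules. As far as I know, (L1)–(L5) have remained the best results for general matrices; see the overview in [7].

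### New results

**Theorem A.** *For all $M$ and $d$, strategy 1 wins if*
$$\phi_1(z)>\max\{0,\phi_2(z)\}\quad\text{for } z=1/N \text{ and } z=1-1/N. \tag{1}$$
*More generally, it wins if there is an affine function $\ell$ with $\ell(0)>0$ and $\ell(1/2)>0$ such that*
$$G(z,z'):=R(\phi_1(z),\phi_2(z'))\,\ell(z')-R(\phi_2(z'),\phi_1(z))\,\ell(z)>0 \tag{2}$$
*for all $z\in\{\frac1N,\dots,1\}$ and $z'\in\{0,\dots,\frac{N-1}N\}$. Pairs with $z=1$ and $\phi_1(1)=\phi_2(z')=0$ are exempt from (2).*

The choice $\ell\equiv1$ gives (L1), and (1) gives (L2) with an explicit threshold. If $a_{11},a_{12}\ge0$ are not both zero, (1) reads
$$a_1>\max\{(N-1)a_2,\ a_2/(N-1)\}.$$
This region contains the whole selfish–altruistic quadrant, together with a wedge in each adjacent quadrant. It is the region in which the nonrigorous weak-selection pair approximation of [8] predicts dominance. Here are two examples.

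- In the prisoner's dilemma $(a_{11},a_{12},a_{21},a_{22})=(1,5,0,3)$, defectors win for all $M,d$. Condition (L1) holds only for $M=d=1$.
- In the dove–hawk game $(1,0,2,1-c)$, doves win once $c>N$. Result (L3) does not apply to this game.

**Theorem B.** *Let $M=d=1$ and $a_1>a_2$. Then strategy 1 wins, except when*
$$a_{21}=b_1=0,\qquad\text{or}\qquad a_{21}=a_{12}=0\ \text{ and }\ b_1<0 .$$
*In these two cases both densities stay bounded away from zero.*

This proves the one-dimensional conjecture of [1].

**Theorem C.** *Let $(M,d)\neq(1,1)$. For every $\kappa>1$ there is $\delta=\delta(\kappa,M,d)>0$ such that coexistence holds whenever*
$$a_{11},a_{22}<0,\qquad \kappa^{-1}\le a_{11}/a_{22}\le\kappa,\qquad |a_{12}|,|a_{21}|\le\delta|a_{11}| .$$

Thus (L5) holds with any finite $c$, with $m$ depending on $c$. By (L3), this dependence is unavoidable when $a_{12}<0$.

We do not treat the tie $a_1=a_2$ for $M=d=1$, and we do not determine the full phase diagram in the other cases.

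All three theorems are deduced from one renormalization criterion, which needs neither monotonicity nor duality. Theorem A uses a weighted count of sites and edges, Theorem B a corrected density, and Theorem C relative entropy.

## 2. A renormalization criterion

Let $L$ be a large integer and $\tau=\sqrt L$. Write $|x|$ for the $\ell^1$ norm, and let $w(x)\propto e^{-|x|/L}$ be a probability measure on $\mathbb Z^d$. For a function $g$ of the configuration put $g_x(\eta)=g(\eta(x+\cdot))$ and $\langle g\rangle=\sum_x w(x)g_x$.

Positive constants $c,C$ do not depend on $L$. Terms $o(1)$ refer to $L\to\infty$ and are **uniform in the initial configuration**. We write $\mathcal L$ for the generator and $P_t$ for the semigroup.

**Proposition 1.** *Consider a translation-invariant, finite-range spin system. For each large $L$, let $v$ be a function of the spins in $[-\tau,\tau]^d$ with $0\le v\le C$, and let $V=\langle v\rangle$. Suppose that $\nu(V)\to0$ for some stationary law $\nu$. Suppose also that there is $c_0>0$ such that the following holds for every fixed $K$.*

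**(H)** *For every $\eta$, for all $s\in[0,\tau]$ outside an $\eta$-dependent set of measure $o(\tau)$, and for all $t\in[\tau,KL]$,*
$$P_tV(\eta)+\frac{c_0}L\int_\tau^tP_r\big[V\mathbf 1_{V\le c_0}\big](\eta)\,dr\le P_sV(\eta)+o(1).$$

*Then the following hold for Bernoulli initial laws.*

*(a) For every $\varepsilon>0$ there is $L$ with $\limsup_t EV(\eta_t)\le\varepsilon$.*

*(b) Suppose that both constant configurations are absorbing and have $V\ge c_0$. Fix an interaction range. There are $\delta>0$, $T_*>0$ and a box $B$, independent of $\rho$, such that every translation-invariant spin system of that range, with flip rates within $\delta$ of the given ones, satisfies*
$$\liminf_{j}P(\eta_{jT_*}\text{ is nonconstant on }B)>0 .$$

**Proof.** We use the graphical construction and its finite speed of propagation. For $r\ge Ct$, the spin $\eta_t(x)$ is determined by the initial spins and Poisson marks within distance $r$ of $x$, except with probability $Ce^{-cr}$.

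*Step 1: a contraction.* Let $s\le\tau$. Then $v_x(\eta_s)$ and $v_y(\eta_s)$ have covariance $o(1)$ when $|x-y|>L^{2/3}$. So $V(\eta_s)$ has variance $o(1)$, and $\sqrt{P_sV}\le P_s\sqrt V+o(1)$. Define
$$W=\frac1\tau\int_0^\tau P_s\sqrt V\,ds .$$
Take square roots in (H), average over $s$, and square. For every fixed $K$ and $t\in[\tau,KL]$ this gives
$$P_tV+\frac{c_0}L\int_\tau^tP_r\big[V\mathbf 1_{V\le c_0}\big]dr\le W^2+o(1). \tag{3}$$
By Jensen's inequality, $P_tW\le W+o(1)$ for the same $t$.

We have $\sqrt V\le (V\mathbf 1_{V\le c_0})^{1/2}+c_0^{-1/2}V$. Hence (3) and Jensen's inequality give
$$\frac1{KL}\int_L^{(K+1)L}P_r\sqrt V\,dr\le (c_0K)^{-1/2}W+c_0^{-1/2}W^2+o(1).$$
Replacing $\sqrt V$ by $W$ changes the left side by $O(\tau/L)$. Put $T=(K+2)L$. For each $r$ in the range of integration, $P_TW=P_rP_{T-r}W\le P_rW+o(1)$. We can therefore fix $K$ and $\theta>0$ such that
$$P_TW\le e^{-6}W+o(1)\quad\text{on }\{W\le\theta\}. \tag{4}$$

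*Step 2: good blocks spread.* Fix a large integer $n$; we choose $L$ afterwards. Put $J=4nL$ and $B=[-J,J)^d$. Let $\mathcal G$ be the set of configurations that agree on $B$ with some configuration having $W\le e^{-n}$. It is nonempty for large $L$, since $\nu(W)=\nu(\sqrt V)\to0$.

The set $\{\|x\|_\infty>3nL\}$ has $w$-mass at most $Ce^{-3n}$. By finite speed, the values of $W$ at two configurations that agree on $B$ differ by at most $Ce^{-3n/2}+o(1)$. So $W\le2e^{-n}$ on $\mathcal G$ when $n$, and then $L$, are large.

Start from $\eta\in\mathcal G$ and write $W_j=W(\eta_{jT})$. Iterating (4) gives
$$E[W_j;\ W_0,\dots,W_{j-1}\le\theta]\le2e^{-n-6j}+o(1),\qquad j\le n .$$
Apply Markov's inequality at level $\theta$ for $j<n$ and at level $e^{-5n}$ for $j=n$. This yields $P(W_n>e^{-5n})\le Ce^{-n}+o(1)$.

Translating a configuration by $\pm2Je_1$ multiplies $V$ by at most $e^{8n}$, and so multiplies $W$ by at most $e^{4n}$. Hence both translates of $\eta_{nT}$ lie in $\mathcal G$ with probability at least $1-Ce^{-n}-o(1)$.

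*Step 3: comparison with oriented percolation.* This is the standard block construction [9, Section 4]. Since $nT=(K+2)J/4$, finite speed lets us replace the event of Step 2, at cost $o(1)$, by a subevent determined by $\eta$ and the marks in $[-kJ,kJ]^d\times[0,nT]$. Here $k$ is independent of $n$ and $L$. Changing the rates by $\delta$ costs at most $C\delta$ times the volume of this box.

For $i+j$ even, call $(i,j)$ *occupied* if $\eta_{jnT}(2iJe_1+\cdot)\in\mathcal G$. Given the past at time $jnT$, there are $k$-dependent events $E_i$, each of probability at least $1-\varepsilon'$, such that if $(i,j)$ is occupied and $E_i$ occurs, then both $(i\pm1,j+1)$ are occupied. We can make $\varepsilon'$ arbitrarily small by choosing $n$, then $L$, then $\delta$. At level $0$, sites are occupied independently with positive probability.

We use two standard facts.

- A $k$-dependent family of events of probability at least $1-\varepsilon'$ dominates an independent family of density $p$, where $p\to1$ as $\varepsilon'\to0$ [10].
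- In independent oriented site percolation with a Bernoulli set of sources of positive density, the lower limit of the probability of reaching $(0,2j)$ is at least the percolation probability, which tends to $1$ as $p\to1$. This follows by reversing the arrows; see [9].

Applying the first fact level by level, we obtain, for any given $\varepsilon>0$,
$$\liminf_jP(\eta_{2jnT}\in\mathcal G)\ge1-\varepsilon .$$

For (a), write $t=2jnT+r$ with $r\in[\tau,2nT+\tau]$. Since $n$ was fixed before $L$, (3) applies and gives $\limsup_tEV(\eta_t)\le4e^{-2n}+C\varepsilon+o(1)$.

For (b), the constant configurations have $W\ge\sqrt{c_0}>2e^{-n}$. So no member of $\mathcal G$ is constant on $B$. Take $T_*=2nT$. ∎

The integral term in (H) will come from a weighted Poincaré inequality.

**Lemma 2.** *Let $(m_x)$ be a random $\{0,1\}$-valued field, and let $\Delta(h)=E\sum_xw(x)|m_x-m_{x+h}|$. Then*
$$E\big[\langle m\rangle(1-\langle m\rangle)\big]\le C\max_{i\le d,\ 1\le t\le L}\Delta(te_i)\le CL\max_{i\le d}\Delta(e_i).$$

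**Proof.** The left side equals $\frac12E|m_X-m_Y|$, where $X,Y$ are independent with law $w$. Since $w$ is a product measure, changing one coordinate at a time reduces the claim to $d=1$.

Let $\bar X\in[0,L)$ be the residue of $X$ modulo $L$, and join $X$ to $\bar X$ by steps of length $L$. The step $\{x,x+L\}$ is used with probability at most $Cw(x)$, so $E|m_X-m_{\bar X}|\le C\Delta(L)$. On $[0,L)$, the law of $\bar X$ is at most $C/L$ and $w\ge c/L$. So $E|m_{\bar X}-m_{\bar Y}|\le CL^{-1}\sum_{t<L}\Delta(t)$. This proves the first inequality. The second is the triangle inequality. ∎

We also note that if $c\langle m\rangle\le V\le C\langle m\rangle$, then for small $c_0$,
$$V\mathbf 1_{V\le c_0}\le C\langle m\rangle(1-\langle m\rangle). \tag{5}$$

## 3. Proof of Theorem A

Assume (2), and take
$$v=\mathbf 1_{\{\eta(0)=2\}}\,\ell(f(0)/2).$$
Since $\ell>0$ on $[0,1/2]$, $v$ is comparable to $\mathbf 1_{\{\eta(0)=2\}}$.

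Let $\ell'$ be the slope of $\ell$. Suppose that a site $x$ with $f(x)=z$ changes from type 1 to type 2. Then $v_x$ increases by $\ell(z/2)$, and $v_y$ increases by $\ell'/(2N)$ at each of its $Nz$ type 2 neighbours $y$. The total is $\ell(z)$. So $V$ changes by $w(x)(\ell(z)+O(1/L))$, and the reverse flip has the opposite effect.

Consider neighbours $x,y$ with $\eta(x)=1$ and $\eta(y)=2$. The two conversions across this pair contribute
$$-N^{-1}w(x)\big[G(f(x),f(y))+O(1/L)\big]$$
to $\mathcal LV$. An exempt pair contributes exactly $0$, because both of its rates vanish. For large $L$, therefore, every pair contributes at most $0$, and every pair with $f(x)<1$ contributes at most $-cw(x)$.

Let $m_x=0$ if $x$ has type 1 and has a type 1 neighbour, and let $m_x=1$ otherwise. If $x,y$ are neighbours with $m_x=0$ and $m_y=1$, then $\eta(y)=2$ and $f(x)<1$. Lemma 2 gives
$$\mathcal LV\le-\frac cL\langle m\rangle(1-\langle m\rangle).$$
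If $m_x=1$, then $x$ or $x+e_1$ has type 2. So $V$ is comparable to $\langle m\rangle$, and (5) yields (H). Proposition 1(a) applies, with $\nu$ the point mass on the all-1 configuration. By translation invariance $P(\eta_t(0)=2)\le C\,EV(\eta_t)$, so strategy 1 wins.

It remains to show that (1) implies (2). By concavity, (1) gives $\phi_1>\phi_2^+$ on $[1/N,1-1/N]$, where $\phi_2^+=\max(\phi_2,0)$. So the polyhedra
$$\{(z,y):\tfrac1N\le z\le1,\ y\le\phi_1(z)\},\qquad\{(z,y):0\le z\le1-\tfrac1N,\ y\ge\phi_2^+(z)\}$$
are disjoint, and some line separates them strictly. The line is not vertical, since their $z$-ranges overlap. We get an affine $\ell$ with
$$\ell<\phi_1\ \text{ on }[1/N,1],\qquad \ell>\phi_2^+\ \text{ on }[0,1-1/N].$$
In particular, $\ell(0)$, $\ell(1/2)$ and every $\ell(z')$ are positive. There are two cases.

- If $\ell(z)\ge0$, then $\phi_1(z)>0$ and $G(z,z')\ge\phi_1(z)\ell(z')-\phi_2^+(z')\ell(z)>0$.
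- If $\ell(z)<0$, then $z=1$, and $G(1,z')>0$ unless both rates vanish. That is the exempt case. ∎

## 4. Proof of Theorem B

Here $N=2$ and $b_1>b_2$. A *block* is a maximal run of 2s, a *gap* is a maximal run of 1s, and an *interface* is an edge joining different types. A player next to an interface has payoff $b_1$ or $b_2$, unless her run has length one. In that case her payoff is $a_{12}$ or $a_{21}$.

A flip in a run of length one removes two interfaces, and we call it an *annihilation*. Every other flip moves one interface by one step.

**The exceptional cases.** If $a_{21}=b_1=0$, the pattern $11211$ never changes, so both densities stay bounded below. If $a_{21}=a_{12}=0$ and $b_1<0$, annihilations have rate zero. Then $P(\eta_t(0)\ne\eta_t(1))=2\rho(1-\rho)$ for all $t$, with the same conclusion.

**The case $R(b_1,a_{21})>0$.** Apply Theorem A with $\ell(z)=1+\lambda(1-2z)$ and $\lambda$ large. We have $G(\frac12,\frac12)=b_1-b_2>0$ and
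$$G(\tfrac12,0)=(1+\lambda)R(b_1,a_{21})-R(a_{21},b_1)>0 .$$
Since $\ell(1)<0$, the nonexempt pairs with $z=1$ also satisfy (2).

**The remaining case** is
$$b_2<b_1\le0\le a_{21},\qquad (b_1,a_{21})\ne(0,0),\qquad(a_{12},a_{21})\ne(0,0).$$
Now a lone 2 in a sea of 1s cannot die. Put $\alpha=|b_1|/2$, $\beta=|b_2|/2>\alpha$ and $\gamma=(a_{21}+|b_1|)/2>0$. Apart from annihilations, an end of a block of length $k$ moves at the following rates.

| Adjacent gap | $k\ge2$ | $k=1$ |
|---|---|---|
| length $\ge2$ | outward $\alpha$, inward $\beta$ | outward $\gamma$ |
| length $1$ | outward $0$, inward $\ge\beta$ | no move |

When a block of length one is adjacent to a gap of length one, their common interface is annihilated at rate at least $(|a_{12}|+|a_{21}|)/2>0$.

**Lemma 3.** *There is $C_1$ such that the following holds for large $D$. If two consecutive blocks lie in an interval of length $D$, then with probability at least $D^{-C_1}$ one of their four interfaces is annihilated by time $D^3$.*

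**Proof.** Let $\zeta$ be the first such annihilation time. Before $\zeta$, each block length is dominated by a birth–death chain started at $D$. This chain goes up at rate $2\gamma$ from $1$, and elsewhere goes up at rate $2\alpha$ and down at rate $2\beta$. So for suitable $C_2,C_3$, the following hold with probability tending to one as $D\to\infty$:

- both lengths are at most $C_2\log D$ at all times in $[C_2D,D^3]$ before $\zeta$;
- the distance $Z$ between the midpoints of the blocks, frozen just before $\zeta$, is at most $C_3D$ at time $C_2D$.

Let $\sigma$ be the first time $\ge C_2D$ at which $\zeta$ has occurred or the gap between the blocks has length one. Between $C_2D$ and $\sigma$, the inner ends follow the first row of the table. Whichever row the outer ends follow, neither midpoint drifts away from the other. Thus $Z$ is a nonnegative supermartingale, with jumps $\pm\frac12$ at total rate at least $\min(\beta,\gamma)$.

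Started below $C_3D$, it exceeds $4C_3D$ before $\sigma$ with probability at most $1/4$. Up to that time or $\sigma$, the process $(4C_3D+1-Z_t)^2-ct$ is a submartingale, so this period has mean length $O(D^2)$.

Hence, with probability at least $1/2$, we have $\sigma\le D^3/2$, and either $\zeta\le\sigma$ or at time $\sigma$ the left block has length at most $C_2\log D$ and the gap has length one. In the latter case, prescribe the next events affecting the four interfaces: the outer end of the left block moves inward until the block has length one, and then an annihilation occurs. Each prescribed event comes next, and within unit time, with probability at least $c$. The total cost is at least $c^{C_2\log D}$. ∎

**Interfaces become rare.** Give the edge $e=\{x,x+1\}$ the weight $w(e)=w(x)$. Let $I\le1$ be the total weight of the interfaces. Let $A$ be the sum over $x$ of $w(x)$ times the rate of annihilation at $x$. Then
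$$\mathcal LI\le-A+CI/L. \tag{6}$$

Take $D=\lceil(\log L)^2\rceil$. Call a block *close* if it and the next block to its right lie in an interval of length $D$. An interval of length $D$ contains boundedly many interfaces of blocks that are not close, so these interfaces have total weight $O(1/D)$.

Apply Lemma 3 to each close block. The resulting annihilation occurs within distance $L$ of the block, except with probability $O(e^{-L})$. Each annihilation is counted at most four times. Therefore $\int_0^{D^3}P_rA\,dr\ge cD^{-C_1}(I-C/D)$, and (6) gives
$$P_{D^3}I\le I-cD^{-C_1}(I-C/D)+CD^3/L .$$
Iterating this, and then using (6) again, we get
$$P_tI\le C/D\quad\text{for }t\ge L^{1/4},\qquad\int_{L^{1/4}}^{KL}P_rA\,dr\le C(K+1)/D. \tag{7}$$

**Verification of (H).** Let $v=\mathbf 1_{\{\eta(0)=2\}}$. Fix $\vartheta\in(\alpha/\beta,1)$, and let $h$ be the least integer with $\vartheta^h\le1/L$. Then $h/D\to0$. For $1\le k\le\infty$ put
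$$g_k=\vartheta^{\max(h-k,0)},\qquad\psi(k)=\sum_{1\le j<k}(1-g_j)\in[0,h].$$
Let $k_e$ be the length of the block at the interface $e$, and define
$$\Phi=V-\tfrac12\sum_e w(e)\psi(k_e).$$
Then $|\Phi-V|\le hI$.

A move of $e$ that takes its block from length $k$ to $k+1$ changes $\Phi$ by $w(e)(g_k+O(h/L))$. Indeed, $\psi$ changes only if $k<h$, and then the weights of the two ends have ratio $1+O(h/L)$. Likewise, a move from $k$ to $k-1$ changes $\Phi$ by $-w(e)(g_{k-1}+O(h/L))$.

For $k\ge2$ we have $\alpha g_k-\beta g_{k-1}\le-(\beta\vartheta-\alpha)g_k$. For $k=1$ we have $\gamma g_1=O(1/L)$. An annihilation at $x$ increases $\Phi$ by at most $Chw(x)$, because $\psi$ is nondecreasing and at most $h$. So
$$\mathcal L\Phi\le-c\sum_{e:\,k_e\ge h}w(e)+ChA+ChI/L .$$
Apply Lemma 2 to the indicator $m$ of the union of the blocks of length at least $h$. Since $0\le V-\langle m\rangle\le ChI$, we obtain
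$$\mathcal L\Phi\le-\frac cLV(1-V)+ChA+ChI/L .$$
Integrate from $s\in[L^{1/4},\tau]$ to $t\in[\tau,KL]$. By (7), all error terms are $O(h/D)=o(1)$. Thus (H) holds, and Proposition 1(a) gives $P(\eta_t(0)=2)\to0$. ∎

## 5. Proof of Theorem C

We first take $a_{12}=a_{21}=0$, $a_{22}=-q_1$ and $a_{11}=-q_2$, where $q_1,q_2>0$ and $q_1+q_2=1$. Then $x$ flips to type $j$ at rate
$$c_x=q_jf(x)(1-f(x))\le 1 .$$
Since $f(x)$ does not depend on $\eta(x)$, the product measure $\pi$ with marginals $(q_1,q_2)$ is reversible. We verify (H) for this system. Constants may depend on $q_1$. We write $g^x$ for the function $g$ evaluated after flipping $x$.

### 5.1 Local inequalities

Let $Q$ be a box with all sides at least $3$. Call a flip at $x\in Q$ *legal* if both types occur among the neighbours of $x$ in $Q$. Legal flips have $c_x\ge c$, and their reversals are legal.

**Lemma 4.** *Legal flips connect all nonconstant configurations on $Q$.*

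**Proof.** Order $Q$ so that the first three sites are mutual neighbours and each later site has two earlier neighbours. For $d=1$ and $M\ge2$, use the natural order. For $d\ge2$, add unit cubes one at a time, each sharing a face with an earlier one.

On a triangle, the six nonconstant configurations form a cycle of legal flips. Suppose the claim holds for a set $S$, and add a site $x$ with neighbours $y,y'\in S$. Take a nonconstant configuration on $S\cup\{x\}$. If it is constant on $S$, then $x$ has the other type, so a legal flip at $y$ makes it nonconstant on $S$. Once it is nonconstant on $S$, we can make $y$ and $y'$ differ, set $x$ freely, and then reach any nonconstant configuration on $S$. ∎

Let $\pi^*$ be $\pi$ on $Q$ conditioned to be nonconstant. A finite irreducible reversible chain satisfies Poincaré and logarithmic Sobolev inequalities. So, with $\operatorname{Ent}(F)=E[F\log F]-EF\log EF$,
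$$\operatorname{Var}_{\pi^*}(g)+\operatorname{Ent}_{\pi^*}(g^2)\le C_Q\sum_{x\in Q}E_{\pi^*}\big[\mathbf 1_{\{x\text{ legal}\}}(g^x-g)^2\big]. \tag{8}$$

For a law $\mu$ and a finite set $\Lambda$, let $F_\Lambda$ be the density of the $\Lambda$-marginal of $\mu$ with respect to $\pi$. If $\Lambda$ contains $x$ and its neighbours, put
$$\mathcal E_x^\Lambda=E_\pi\Big[c_x\big(\sqrt{F^x_\Lambda}-\sqrt{F_\Lambda}\big)^2\Big].$$
This is nondecreasing in $\Lambda$, by Jensen's inequality for the convex function $(\sqrt a-\sqrt b)^2$.

Let $\Lambda_k=\{|x|\le k\}$, and define $\lambda_k>0$ by $\sum_{k\ge|x|}\lambda_k=w(x)$. Set
$$\mathcal H(\mu)=\sum_k\lambda_k\operatorname{Ent}_\pi(F_{\Lambda_k}),\qquad \mathcal D(\mu)=\sum_k\lambda_k\sum_{|x|\le k-dM}\mathcal E_x^{\Lambda_k},\qquad D_x=\mathcal E_x^{\Lambda_{|x|+2L}} .$$
Since $\sum_k\lambda_k|\Lambda_k|=1$, we have $0\le\mathcal H\le C$. Monotonicity in $\Lambda$ gives
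$$\sum_xw(x)D_x\le e^2\mathcal D. \tag{9}$$

Let $E$ be a set of nonconstant configurations on $Q$. Let $E'$ be an event depending on finitely many sites outside $Q$. Assume that these sites, together with $Q$ and its neighbours, form a set $\Lambda$ of $\ell^1$-diameter at most $2L$. Then
$$\mu(E\cap E')\le2\pi^*(E)\,\mu(E'\cap\{Q\text{ nonconstant}\})+C_Q\sum_{x\in Q}D_x. \tag{10}$$
To see this, fix the spins outside $Q$ and take $g=\sqrt{F_\Lambda}$. Use $E_{\pi^*}[g^2\mathbf 1_E]\le2\pi^*(E)E_{\pi^*}[g^2]+2\operatorname{Var}_{\pi^*}(g)$ and (8), and integrate over $E'$.

### 5.2 Entropy dissipation

The next lemma is a localized entropy estimate of the kind introduced by Holley and Stroock [11].

**Lemma 5.** *If $\mu_t$ is the law at time $t$, then for $s\le t$,*
$$\mathcal H(\mu_t)+\int_s^t\mathcal D(\mu_r)\,dr\le\mathcal H(\mu_s)+C(t-s)/L^2 .$$

**Proof.** We may assume that all densities are positive: replace $\mu_0$ by $(1-\varepsilon)\mu_0+\varepsilon\pi$ and let $\varepsilon\to0$ at the end. Write $F=F_{\Lambda_k}$. By reversibility,
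$$\frac d{dt}\operatorname{Ent}_\pi(F)=\frac12\sum_{x\in\Lambda_k}E_\pi\Big[c_x(\tilde F-\tilde F^x)\log\frac{F^x}F\Big],$$
where $\tilde F$ is the density on any finite set containing $\Lambda_k$ and the neighbours of $x$.

If $|x|\le k-dM$, take $\tilde F=F$. The inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ shows that $x$ contributes at most $-2\mathcal E_x^{\Lambda_k}$.

Otherwise take $\tilde F=F_{\Lambda_{|x|+2L}}$. Let $X$ and $Y$ be the conditional $\pi$-expectations of $c_x\tilde F$ and $c_x\tilde F^x$ given the spins in $\Lambda_k$. Then $X\le F$, $Y\le F^x$, and $E_\pi(\sqrt X-\sqrt Y)^2\le D_x$ by Jensen's inequality. The contribution of $x$ is $\frac12E_\pi[(X-Y)\log(F^x/F)]$. Where $X>Y$ and $F^x>F$,
$$(X-Y)\log\frac{F^x}F\le2|\sqrt X-\sqrt Y|\sqrt F\log\frac{F^x}F\le4|\sqrt X-\sqrt Y|\sqrt{F^x}.$$
The symmetric bound holds where both inequalities are reversed, and elsewhere the integrand is nonpositive. Since $E_\pi F=1$ and $E_\pi F^x\le C$, Cauchy–Schwarz bounds the contribution by $C\sqrt{D_x}$.

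For fixed $x$, this second case concerns values of $k$ of total $\lambda$-weight at most $Cw(x)/L$. Summing over $k$ and using (9) and Cauchy–Schwarz, the rate of change of $\mathcal H$ is at most
$$-2\mathcal D+CL^{-1}\sqrt{\mathcal D}\le-\mathcal D+CL^{-2}. \qquad ∎$$

### 5.3 Entropy measures the constant regions

Fix $u_0\ge3$ so large that, if $Q$ is the union of two adjacent cubes of side $u_0$, then under $\pi^*$ a given one of them is constant with probability at most $1/8$. Let $u=u(L)$ be a multiple of $u_0$. Let it tend to infinity so slowly that $u$ and the constants $C_u$ below, which depend on $L$ only through $u$, are at most $\log L$.

Put $Q_x=x+[0,u)^d$ and $m_x=\mathbf 1_{\{Q_x\text{ constant}\}}$. Let $v_x=\log(1/q_i)$ if $\eta\equiv i$ on $Q_x$, and $v_x=0$ if $Q_x$ is nonconstant. Then $V$ is comparable to $\langle m\rangle$, $\pi(V)\to0$, and $V\ge c$ on both constant configurations.

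**Lemma 6.** *Uniformly in $\mu$,* $\ \mu(V)-o(1)\le\mathcal H(\mu)\le\mu(V)+C_u\mathcal D(\mu)+o(1)$.

**Proof.** Tile $\mathbb Z^d$ by translates of $Q_0$. Split the configurations on a tile $Q_x$ into three classes: all 1, all 2, and nonconstant. Then
$$\sum_{\text{classes }S}\mu(S)\log\frac1{\pi(S)}=u^d\mu(v_x)+O(1). \tag{11}$$
Partition $\Lambda_k$ into the tiles contained in $\Lambda_{k-dM}$ and the remaining single sites. The latter satisfy $k-|x|\le Cu$.

For the lower bound, relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals on the tiles. Passing to the three classes, each of these is at least (11) minus $\log3$.

For the upper bound, use tensorization: $\operatorname{Ent}_\pi(F)\le\sum_{Q}E_\pi\operatorname{Ent}_{Q}(F)$. Here $Q$ runs over the parts of the partition, and $\operatorname{Ent}_Q$ acts on the spins in $Q$ with the others fixed. A single site contributes at most $C$. On a tile, split the entropy into the part within the nonconstant class and the part between classes. By (8), the first has expectation at most $C_u\sum_{y\in Q_x}\mathcal E_y^{\Lambda_k}$. The second has expectation at most (11).

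Average both bounds over the $u^d$ translates of the tiling, multiply by $\lambda_k$, and sum over $k$. The errors total $O(u^{-d})+O(u/L)$. ∎

**Lemma 7.** *Uniformly in $\mu$,* $\ \mu\big[\langle m\rangle(1-\langle m\rangle)\big]\le CL\,\mathcal D(\mu)+o(1)$.

It is essential that $C$ does not depend on $u$. The recursion below is in the spirit of the estimates on the distance to a facilitating site in [12].

**Proof.** Let $y=x+te_i$ with $1\le t\le L$. Consider the cubes
$$B_j=x+(j-1)u_0e_i+[0,u_0)^d,\qquad1\le j\le n:=\lceil(t+u)/u_0\rceil,$$
and the tubes $U_j=B_1\cup\dots\cup B_j$. Let $p_j$ be the $\mu$-probability that $U_j$ is constant and $U_{j+1}$ is not.

For $2\le j<n$ and each type $a$, apply (10) with
$$Q=B_j\cup B_{j+1},\qquad E=\{\eta\equiv a\text{ on }B_j,\ Q\text{ nonconstant}\},\qquad E'=\{\eta\equiv a\text{ on }U_{j-1}\}.$$
Summing over $a$ gives $p_j\le\frac14(p_{j-1}+p_j)+C\sum_{z\in Q}D_z$. Hence $p_j\le\frac13p_{j-1}+C\sum_{z\in Q}D_z$, and iteration gives
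$$\sum_{u/u_0\le j<n}p_j\le C3^{-u/u_0}+C\sum_{z\in U_n}D_z. \tag{12}$$

Suppose that $m_x=1$ and $m_y=0$. Then $U_{u/u_0}\subset Q_x$ is constant. The case in which $U_n$ is nonconstant has probability at most (12). If $U_n$ is constant, then $Q_y$ is nonconstant but is constant on a prescribed segment of $u$ sites. By (10) with $Q=Q_y$, this has probability at most $o(1)+C_u\sum_{z\in Q_y}D_z$.

The event $\{m_x=0,\ m_y=1\}$ is handled by reflection. Multiply these bounds by $w(x)$ and sum over $x$. Each $z$ lies in $O(L)$ of the tubes, and $w(x)\le Cw(z)$ whenever it does. By (9),
$$\Delta(te_i)\le(CL+C_u)\mathcal D+o(1).$$
Now apply Lemma 2. ∎

### 5.4 Conclusion

Start from any $\eta$. Lemma 5 gives $\int_0^\tau\mathcal D(\mu_s)\,ds\le C$. So $\mathcal D(\mu_s)\le\tau^{-1/2}$ outside a set of $s$ of measure $O(\sqrt\tau)$. For such $s$ and for $t\in[\tau,KL]$, Lemmas 5 and 6 give
$$P_tV(\eta)+\int_\tau^t\mathcal D(\mu_r)\,dr\le\mathcal H(\mu_s)+o(1)\le P_sV(\eta)+o(1).$$
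Together with Lemma 7 and (5), this is (H).

The flip rates of the game have range at most $2M$ and depend continuously on the matrix. By Proposition 1(b), for every matrix in a neighbourhood of $\operatorname{diag}(-q_2,-q_1)$,
$$\liminf_jP(\eta_{jT_*}\text{ is nonconstant on }B)>0 .$$
Shrink the neighbourhood so that legal flips still have rates bounded below.

Given $x\ne y$, take a box containing $B$, $x$ and $y$. By Lemma 4, a bounded number of legal flips leads from any nonconstant configuration on this box to one with $\eta(x)\ne\eta(y)$. With probability bounded below, these flips occur within unit time and no other flip occurs in the box up to time $T_*+1$. Every large $t$ can be written as $jT_*+r$ with $r\in[1,T_*+1]$. Hence $\liminf_tP(\eta_t(x)\ne\eta_t(y))>0$.

Finitely many such neighbourhoods cover the compact set of matrices $\operatorname{diag}(-q_2,-q_1)$ with $\kappa^{-1}\le q_2/q_1\le\kappa$. Multiplying the matrix by a positive constant only rescales time. Theorem C follows. ∎
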